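\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\divh}{\mathrm{div}_{\!H}\,}
\newcommand{\nablah}{\nabla_{\!H}}
\newcommand{\Deltah}{\Delta_{\!H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ov}{\overline}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}

\title[Blow-up with half horizontal viscosity]{Blow-up for the primitive equations with half horizontal viscosity}
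\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $3D$ primitive equations are globally well-posed with horizontal viscosity and locally well-posed with only half of it. We prove that in the second case singularities can form. A smooth and arbitrarily small force drives the fluid from rest to a state in which the velocity is still bounded, but its vertical variation is infinite. This happens as soon as one of the terms $\partial_{yy}v_1$, $\partial_{xx}v_2$ is removed from the horizontal Laplacian, whereas any positive coefficients in front of both terms keep the $H^1$-norm finite.
\end{abstract}

\maketitle

\section{Introduction}

The large-scale motion of the ocean and the atmosphere is modelled by the primitive equations, in which hydrostatic balance replaces the vertical momentum equation. Let $\Omega=G\times(-h,h)$ with $G=(-1,1)^2$. For the horizontal velocity $v=(v_1,v_2)$, the vertical velocity $w$, the pressure $p$ and a given force $f$ we study
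\begin{align}\label{eq:pe}
\begin{split}
\partial_t v+v\cdot\nablah v+w\partial_z v-Av+\nablah p&=f\qquad\mbox{in }(0,T)\times\Omega,\\
\partial_z p&=0\qquad\mbox{in }(0,T)\times\Omega,\\
\divh v+\partial_z w&=0\qquad\mbox{in }(0,T)\times\Omega.
\end{split}
\end{align}
All functions are periodic in $x$ and $y$, and $w=0$ at $z=\pm h$. The subscript $H$ marks operators in $x,y$. Temperature and rotation are left out, and the viscosity is
\begin{align*}
A=\begin{pmatrix}\nu_{11}\partial_{xx}+\nu_{12}\partial_{yy}&0\\0&\nu_{21}\partial_{xx}+\nu_{22}\partial_{yy}\end{pmatrix},\qquad \nu_{ij}\geq0.
\end{align*}

The mathematical theory goes back to Lions, Temam and Wang \cite{LTW}. With viscosity in all three directions, strong solutions are global by the theorem of Cao and Titi \cite{CT}, see also \cite{Kobelkov,KZ}. Cao, Li and Titi \cite{CLT1,CLT2} discovered that the vertical viscosity is not needed: global well-posedness holds for $A=\Deltah$. Lateral Dirichlet conditions are treated in \cite{HSW}, and together with forces and noise in \cite{SS}. Without any viscosity the equations are ill-posed in Sobolev spaces \cite{Renardy,HN}. They can be solved locally for analytic data \cite{KTVZ} and, in $2D$, for convex profiles \cite{MW}, and smooth solutions can blow up \cite{CINT,Wong}. In $2D$, fractional horizontal dissipation of order larger than one already gives global solutions \cite{ALT,LinTan}. We refer to \cite{LiTiti} for a survey.

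Saal \cite{Saal} asked how much of the horizontal viscosity is really needed in $3D$. If $\nu_{11}=0$, then (\ref{eq:pe}) contains the inviscid $2D$ equations, through $v=(v_1(t,x,z),0)$, and with them the singular solutions of \cite{CINT,Wong}. The same holds if $\nu_{22}=0$, and in particular for Saal's operator $A_\perp=\operatorname{diag}(\partial_{yy},\partial_{xx})$. The situation is different for
\begin{align*}
A_{||}=\begin{pmatrix}\partial_{xx}&0\\0&\partial_{yy}\end{pmatrix}.
\end{align*}
This operator controls $\divh v$, and Saal proved local well-posedness in $H^s$, $s\geq3$, without any structural condition on the data. Whether half the horizontal viscosity also suffices for global regularity has, to our knowledge, remained open. We show that it does not, if smooth forces are admitted. Even three of the four terms of $\Deltah v$ are not enough.

\begin{theorem}\label{th:blowup}
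Let $\nu_{11},\nu_{22}>0$, $\nu_{12}=0$ and $\nu_{21}\geq0$. For any $m\in\N$ and $\varepsilon>0$ there are a force $f\in C^\infty_c((0,\infty)\times\ov\Omega)$ with $\|f\|_{C^m}\leq\varepsilon$, a time $T>0$ and a solution to (\ref{eq:pe}) with $v(0)=0$, which is smooth on $[0,T)\times\ov\Omega$ and satisfies there
\begin{align*}
|v|+|\partial_xv_1|+|\nabla v_2|\leq\varepsilon,
\end{align*}
but
\begin{align*}
\lim_{t\to T}\ \min_{(x,y)\in \ov G}\ \int_{-h}^h|\partial_zv_1(t,x,y,z)|\dd z=\infty.
\end{align*}
As $t\to T$, $v(t)$ converges uniformly to a shear flow $(U_\infty(z),0)$ whose profile is continuous, but not of bounded variation.
\end{theorem}

The force is smooth in space and time, also across $t=T$. The solution is unique (Remark \ref{rem:final}), so no strong solution with these data exists on $[0,T]$. It also satisfies the condition $\partial_zv=0$ on the top and the bottom that is used in \cite{CLT1}. The argument of \cite{CLT1} rests on control of $\|v\|_{L^\infty}$, and the theorem shows that for $A_{||}$ even smallness of this norm does not prevent a singularity.

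The force is essential in our proof, and we do not know whether blow-up occurs for $f=0$. But a smooth force cannot produce such a singularity once the missing terms are present, however small their coefficients are.

\begin{theorem}\label{th:bound}
Let all $\nu_{ij}$ be positive and let $f$ be smooth on $[0,T]\times\ov\Omega$. Then every solution to (\ref{eq:pe}) which is smooth on $[0,T)\times\ov\Omega$ satisfies $\sup_{t<T}\|v(t)\|_{H^1(\Omega)}<\infty$.
\end{theorem}

For $A=\Deltah$ this is essentially the a priori bound of Cao, Li and Titi, and our proof is an adaptation of theirs. We include it in order to have both sides of the threshold in the same setting. By the symmetry between $x$ and $y$ we obtain the following dichotomy.

\begin{corollary}
Let $\nu_{11},\nu_{22}>0$. All smooth solutions to (\ref{eq:pe}) with smooth forces stay bounded in $H^1(\Omega)$ on bounded time intervals if and only if $\nu_{12}>0$ and $\nu_{21}>0$.
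\end{corollary}

The singular solution passes through a sequence of steady shear flows $(U(z),0)$ with more and more oscillations. To get from one of them to the next, we perturb $v_1$ by a tiny wave with phase $kx+ny$, where $n\gg k$. Since $\partial_{yy}v_1$ is absent, the wave is damped only at the rate $k^2$. Its vertical velocity displaces the shear and thereby creates a much larger wave proportional to $U'$, which is the lift-up effect \cite{EP}. The vertical integrals of the new wave nearly cancel, so it has almost no vertical velocity and the growth stops. Now we let the force produce a short pulse $v_2(t,z)$. It shifts the phase of the wave by an amount of order one that is correlated with $U'$, and this restores the vertical velocity, much as in a plasma echo \cite{GOM}. The pulse has a factor $1/n$, so it is small in any prescribed $C^m$-norm. After a fixed number of repetitions the wave has gained any given power of $n$. A last pulse makes it oscillate on a finer vertical scale. Its momentum flux then creates a new and steeper shear, while the viscosity $\partial_{xx}v_1$ removes the wave itself.

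The strategy of amplifying infinitely many layers one after another, and of correcting each of them to such a high order that the remaining error is a smooth force, is due to C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}, who used it for the porous media equation. Forces that are also smooth in time were obtained for that equation in \cite{ABC}, and the force was removed in \cite{Dai,Zheng}. Our amplification mechanism is different, and no result of these papers is used.

Section 2 contains the notation, an elementary lemma on the phase shifts and the equations for plane waves. The amplification is carried out at the linear level in Section 3. In Section 4 we correct the wave, compute the new shear flow and prove Theorem \ref{th:blowup}. Theorem \ref{th:bound} is proved in Section 5.

\section{Notations and basic lemmas}

By an affine change of $z$ we may take $\Omega=G\times(0,1)$. In Sections 2--4 the assumptions of Theorem \ref{th:blowup} are in force, and after rescaling time and the unknowns we have $\nu_{11}=1$. We write
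\begin{align*}
IF(z)=\int_0^zF\dd z',\qquad \ov F=IF(1),\qquad \tilde F=F-\ov F,\qquad \cG F=I\tilde F=IF-z\ov F.
\end{align*}
A bar always means the vertical average, and complex conjugation is denoted by a star. For $2\pi$-periodic functions of a variable $s$ we let $\langle F\rangle$ be the mean value and set $\Pi_sF=F-\langle F\rangle$, $\Pi F=\Pi_s\tilde F$.

The horizontal velocities constructed below are smooth, even and $2$-periodic in $z$. Cut-off functions and phases with compact support in $(0,1)$ are extended in this way, and $\cG$ maps such functions to odd $2$-periodic ones. All norms refer to $z\in[0,1]$.

\begin{definition}
Let $g\geq 3$. A real cosine polynomial $U(z)$ with frequencies in $\pi\N_0\cap[0,g^{200}]$ is called \emph{$g$-admissible} if
\begin{align*}
|U'|\leq g^{10}\qquad\mbox{and}\qquad\int_{1/4}^{3/4}|U'|^2\dd z\geq\frac{g^{20}}{(\log g)^B}.
\end{align*}
Here $B\geq1$ is an absolute constant, which is fixed in the proof of Lemma \ref{le:profile}.
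\end{definition}

The next lemma provides the phase shifts. They act alternately in two intervals, so that the interaction between successive steps has rank one.

\begin{lemma}\label{le:shifts}
Let $H$ be smooth and real with $|H|\leq1$ and $\int_{1/4}^{3/4}H^2\geq4\lambda>0$. Then $[\frac14,\frac34]$ is the union of two intervals $Z_0,Z_1$ with $\int_{Z_j}H^2\geq2\lambda$, and there are smooth functions $0\leq\chi_j\leq1$ supported in $Z_j$ with $|\partial_z^d\chi_j|\leq C_d\lambda^{-d}$ and the following property. If the indices of $Z_j$ and $\chi_j$ are read modulo $2$ and
\begin{align*}
u_0=\chi_0,\qquad u_j=(e^{-i\chi_jH}-1)\,H\,\cG u_{j-1}\quad(j\geq1),
\end{align*}
then
\begin{align*}
\|u_j\|_{L^1}\geq(\lambda/8)^{j+1},\qquad |\cG u_j|\leq\|u_j\|_{L^1}\ \mbox{ on }[0,1],\qquad|\cG u_j|\geq\tfrac18\|u_j\|_{L^1}\ \mbox{ on }Z_{j+1}.
\end{align*}
\end{lemma}

\begin{proof}
We split $[\frac14,\frac34]$ at a median of the measure $H^2\dd z$ and call the left part $Z_0$. Since $|H|\leq1$, both parts have length at least $2\lambda$. We take $\chi_j=1$ on $Z_j$ outside a set of measure $\lambda$, so that $\int\chi_jH^2\geq\lambda$.

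The kernel $\mathbf 1_{z'<z}-z$ of $\cG$ has modulus at most one, which gives the upper bound. As $u_j$ is supported in $Z_j$, we have $\cG u_j=\ov{u_j}\,\ell_j$ on $Z_{j+1}$, where $\ell_j=1-z$ for even $j$ and $\ell_j=-z$ for odd $j$. On this interval $\ell_j$ has one sign and $|\ell_j|\geq\frac14$. For $j\geq1$ it follows that
\begin{align*}
u_j=\ov{u_{j-1}}\;\ell_{j-1}(e^{-i\chi_jH}-1)H.
\end{align*}
We take the imaginary part of the integral of $\ell_{j-1}(e^{-i\chi_jH}-1)H$ and use the inequalities $H\sin(\chi_jH)\geq\frac12\chi_jH^2$ and $|e^{-i\chi_jH}-1|\leq\chi_j|H|$. This yields
\begin{align*}
|\ov{u_j}|\geq\frac12|\ov{u_{j-1}}|\int|\ell_{j-1}|\chi_jH^2\geq\max\Big\{\frac12\|u_j\|_{L^1},\ \frac\lambda8|\ov{u_{j-1}}|\Big\}.
\end{align*}
Since $\ov{u_0}=\|u_0\|_{L^1}\geq\lambda$, both lower bounds follow.
\end{proof}

We now write (\ref{eq:pe}) for functions of $z$ and of
\begin{align*}
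s=kx+ny,\qquad\tau=k^2t,\qquad\mbox{where }k,n\in\pi\N.
\end{align*}
We abbreviate
\begin{align*}
\kappa=\frac{k^2}{k^2+n^2},\qquad D=\nu_{21}+\nu_{22}\frac{n^2}{k^2},\qquad b=\kappa(D-1).
\end{align*}
Let a profile $\Theta(z)$ and a pulse $R(z,\tau)$ be given. The unknown is a triple $X=(\phi,\vartheta,\rho)$, consisting of a wave $\phi(s,z,\tau)$, a change $\vartheta(z,\tau)$ of the profile and a corrector $\rho(s,z,\tau)$, with $\langle\phi\rangle=\langle\rho\rangle=\ov\rho=0$. To $X$ we associate
\begin{align}\label{eq:ansatz}
\begin{gathered}
\theta=\Theta+\vartheta+\phi,\qquad r=R-\ov\phi+\rho,\qquad q=\theta+r,\\
W=-\cG(\phi_s+\rho_s),\qquad P=-b\,\ov{\phi_s}-\kappa\,\Pi_s\ov{q^2},
\end{gathered}
\end{align}
and we define
\begin{align*}
\cL\phi&=\phi_\tau-\phi_{ss}-b\,\ov{\phi_{ss}}+R\phi_s-\Theta'\,\cG\phi_s,\\
\cR_1(X)&=\Pi_s\big[(q-R)\phi_s+W(\vartheta+\phi)_z-\Theta'\,\cG\rho_s-2\kappa\,\ov{qq_s}\,\big],\\
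\cR_2(X)&=\partial_z\langle W\phi\rangle,\\
\cR_3(X)&=\rho_\tau+\Pi(qr_s+Wr_z).
\end{align*}

\begin{lemma}\label{le:plane}
The functions $v=(k\theta,\,k^2r/n)$, $w=k^2W$, $p=k^2P$ solve (\ref{eq:pe}) with the force $f=(k^3E_1,\,k^4E_2/n)$, where
\begin{align}\label{eq:errors}
\begin{split}
E_1&=\cL\phi+\cR_1(X)+\vartheta_\tau+\cR_2(X),\\
E_2&=R_\tau+\partial_z\langle Wr\rangle+\cR_3(X)-D\rho_{ss}-\Pi_s\ov{E_1}.
\end{split}
\end{align}
\end{lemma}

\begin{proof}
We have $q_s+W_z=0$, $W=0$ at $z=0,1$ and $v\cdot\nablah=k^2q\partial_s$. Hence (\ref{eq:pe}) holds with
\begin{align*}
E_1&=\theta_\tau+q\theta_s+W\theta_z-\theta_{ss}+P_s,\\
E_2&=r_\tau+qr_s+Wr_z-Dr_{ss}+\frac{n^2}{k^2}P_s.
\end{align*}
From $\langle qF_s+WF_z\rangle=\partial_z\langle WF\rangle$ we get the first line of (\ref{eq:errors}) and $\langle E_2\rangle=R_\tau+\partial_z\langle Wr\rangle$. Moreover, $\Pi E_2=\cR_3(X)-D\rho_{ss}$. Finally, $\ov q$ does not depend on $s$ and $\ov{qq_s+Wq_z}=\partial_s\ov{q^2}$, so
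\begin{align*}
\Pi_s\ov{(E_1+E_2)}=\partial_s\ov{q^2}+(D-1)\ov{\phi_{ss}}+\kappa^{-1}P_s=0.
\end{align*}
Adding the three parts $\langle E_2\rangle$, $\Pi E_2$ and $\Pi_s\ov{E_2}$ gives the second line.
\end{proof}

The pulse enters $\cL$ at full strength, but its contribution $R_\tau$ to the force does not depend on $s$ and is divided by $n$. We may therefore choose $R$ freely.

\section{A linearized equation}

Let $m\in\N$ be fixed, let $g$ be large and let $U$ be $g$-admissible with $|U|\leq1$. We choose $k,K,n\in\pi\N$ with
\begin{align*}
g^9\leq k\leq2g^9,\qquad g^{219}\leq K\leq2g^{219},\qquad K^{2m+5}\leq n\leq2K^{2m+5},
\end{align*}
and put
\begin{align*}
N=g^{200},\qquad\delta=\frac{g^3}{3K},\qquad M=220(2m+5)(m+4).
\end{align*}
The number $M$ does not depend on $g$. For large $g$ we have
\begin{align}\label{eq:parameters}
N\delta\leq g^{-16},\quad k^4\leq K,\quad\kappa\leq K^{-4},\quad gK^3\leq D\leq n^2,\quad g^M\geq n^{m+4},
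\end{align}
and $0\leq b\leq\nu_{21}+\nu_{22}$. We set $\Theta=U/k$ and $H=\Theta'/g$. Bernstein's inequality gives
\begin{align}\label{eq:bernstein}
|\partial_z^d\Theta|\leq g^{-9}N^d,\qquad|\partial_z^dH|\leq N^d\qquad(d\geq0),
\end{align}
and Lemma \ref{le:shifts} applies to $H$ with $\lambda=\frac1{16}(\log g)^{-B}$.

We divide the interval $[0,\tau_*]$ into consecutive intervals $\cT_1,\cT_1',\dots,\cT_M,\cT_M',\cT_*$ with
\begin{align*}
|\cT_j|=1,\qquad|\cT_j'|=1/K,\qquad|\cT_*|=2M\log g,
\end{align*}
and we denote by $\sigma$ the time elapsed in $\cT_*$. The pulses act in the short intervals:
\begin{align*}
R=\sum_{j=1}^M\zeta_j'(\tau)\Phi_j(z),\qquad\Phi_j=\chi_jH\quad(j<M),\qquad\Phi_M=\beta\cos(Kz).
\end{align*}
Here $\zeta_j$ is a translate of a fixed smooth step function of $K\tau$, which rises from $0$ to $1$ in the interior of $\cT_j'$. The number $\beta\in[2,3]$ is chosen such that
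\begin{align}\label{eq:bessel}
\frac1{2\pi}\int_0^{2\pi}e^{-i\beta\cos\xi}\dd\xi=g^{-3}.
\end{align}
This is possible because the left-hand side is the Bessel function $J_0(\beta)$, and $J_0(2)>0>J_0(3)$.

The sizes of the wave, of its vertical integrals and of the errors will be measured with the following weights.
\begin{align*}
\begin{array}{c|ccc}
&a&\gamma&\omega\\\hline
\cT_j&\delta g^{j-M}&1&g^{-5}\\
\cT_j'&\delta g^{j-M}&1&g^{-5}K\\
\cT_*&\delta e^{-\sigma/2}&g^{-4}&1
\end{array}
\end{align*}
We also set $\hat a(\tau)=\sup_{[0,\tau]}a\leq\delta$. The vertical frequency is $N_\tau=N$ before $\cT_M'$ and $N_\tau=K$ on $\cT_M'\cup\cT_*$.

All objects in this and the next section depend on $g$ and $U$. We write $Y_1\lesssim Y_2$ if $Y_1\leq C(\log g)^CY_2$ for $g\geq C$. Constants $C$ may depend on $m$, the viscosities, the number of derivatives, the Fourier mode and the number of iterations, but never on $g$ or $U$. Only finitely many such estimates enter the final result, so one lower bound on $g$, depending on $m$, will be enough.

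For a weight $\alpha(\tau)>0$ we write $F\in S(\alpha)$ if $F$ is a trigonometric polynomial in $s$ of degree at most $C$ and
\begin{align*}
|\partial_z^d\partial_\tau^eF|\lesssim\alpha(\tau)\,N_\tau^d\,K^e\qquad\mbox{for all }d,e\geq0.
\end{align*}
Then $S(\alpha)S(\alpha')\subset S(\alpha\alpha')$. The class $S(\alpha)$ is preserved by $\partial_s$, by $\partial_s^{-2}\Pi_s$, by $I$, $\cG$ and by both averages. The derivatives $\partial_z$ and $\partial_\tau$ map it to $S(N_\tau\alpha)$ and $S(K\alpha)$. We note that $\Theta\in S(g^{-9})$, $H\in S(1)$ and $R\in S(K)$.

For a single mode $\phi=e^{ils}\varphi(z,\tau)$, $l\neq0$, the equation $\cL\phi=e^{ils}F$ reads
\begin{align}\label{eq:mode}
\varphi_\tau+l^2\varphi+bl^2\ov\varphi+ilR\varphi-ilgH\cG\varphi=F.
\end{align}
This is a linear ordinary differential equation in $C^d([0,1])$ for every $d$. It therefore has smooth solutions, and it preserves the symmetry in $z$. For fixed $d$ we use the norm
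\begin{align*}
\|\varphi\|=\max_{j\leq d}N_\tau^{-j}\|\partial_z^j\varphi\|_{L^\infty},
\end{align*}
and $O(\alpha)$ stands for a function with $\|\cdot\|\lesssim\alpha$ for every $d$. Products, $I$ and $\cG$ are bounded in this norm, uniformly in $g$. The basic cancellation comes from an integration by parts and (\ref{eq:bernstein}):
\begin{align}\label{eq:cancel}
\|I(gH\cG\varphi)\|=\|\Theta\,\cG\varphi-I(\Theta\tilde\varphi)\|\leq Cg^{-9}\|\varphi\|.
\end{align}

\begin{lemma}\label{le:propagator}
Let $\varphi$ solve (\ref{eq:mode}) and put $\varphi_0=\varphi(\tau_0)$.\\
a) If $F=0$ and $\tau_0\leq\tau=\tau_0+\tau_1$ lie in $\cT_j$, then
\begin{align*}
\big\|\varphi(\tau)-il\tau_1e^{-l^2\tau_1}gH\cG\varphi_0\big\|+|\ov\varphi(\tau)|+g^8\big\|\cG\varphi(\tau)-e^{-l^2\tau_1}\cG\varphi_0\big\|\leq C\|\varphi_0\|.
\end{align*}
b) If $F=0$ and $\tau_0\leq\tau$ lie in $\cT_j'$, then
\begin{align*}
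\big\|\varphi(\tau)-e^{-il(\zeta_j(\tau)-\zeta_j(\tau_0))\Phi_j}\varphi_0\big\|\lesssim gK^{-1}\|\varphi_0\|.
\end{align*}
c) On $\cT_*$ the norm $[\varphi]=\|\varphi\|+g^4\|\cG\varphi\|+g^4|\ov\varphi|$ satisfies, for $g\geq C$,
\begin{align*}
[\varphi(\sigma)]\leq e^{-3\sigma/4}[\varphi(0)]+\int_0^\sigma e^{-3(\sigma-\sigma')/4}[F(\sigma')]\dd\sigma'.
\end{align*}
\end{lemma}

\begin{proof}
Where $R=0$, the functions $\varphi$, $\psi=\cG\varphi$ and $\ov\varphi$ satisfy
\begin{align}\label{eq:three}
\begin{split}
(\partial_\tau+l^2)\varphi&=-bl^2\ov\varphi+ilgH\psi+F,\\
(\partial_\tau+l^2)\psi&=il\,\cG(gH\cG\varphi)+\cG F,\\
(\partial_\tau+(1+b)l^2)\ov\varphi&=il\,\ov{gH\cG\varphi}+\ov F.
\end{split}
\end{align}
By (\ref{eq:cancel}), the first terms on the right of the last two lines have norm at most $Cg^{-9}\|\varphi\|$.

a) Gronwall's inequality for $\|\varphi\|+g\|\psi\|$ gives $\|\varphi(\tau)\|\leq Cg\|\varphi_0\|$. The last two lines of (\ref{eq:three}) then yield the bounds for $\psi$ and $\ov\varphi$. Inserting them into the first line gives the bound for $\varphi$.

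b) We have $\|e^{\pm il\zeta_j\Phi_j}\|\lesssim1$. Hence $e^{il\zeta_j\Phi_j}\varphi$ solves a linear equation whose generator has norm $\lesssim g$, on an interval of length $1/K$.

c) Since $b\geq0$ and $l^2\geq1$, each line of (\ref{eq:three}) is damped at least at the rate one. Apart from the terms with $F$, the right-hand sides contribute at most $Cg^{-3}[\varphi]\leq\frac14[\varphi]$ to the norm $[\,\cdot\,]$. The claim follows from Duhamel's formula and Gronwall's inequality.
\end{proof}

\begin{lemma}\label{le:duhamel}
Let $F\in S(\omega a)$ with $\langle F\rangle=0$, and let $IF\in S(\gamma a)$ on $\cT_*$. Then the solution to $\cL\phi=F$, $\phi(0)=0$ satisfies $\phi\in S(a)$ and $I\phi\in S(\gamma a)$.
\end{lemma}

\begin{proof}
It suffices to consider one mode. By Lemma \ref{le:propagator}, the norm of a solution to the homogeneous equation grows by a factor $\lesssim g$ in each $\cT_j$ and by a factor $\lesssim1$ in each $\cT_j'$. It does not increase when $N_\tau$ jumps from $N$ to $K$. As the number of intervals is fixed, the propagator from $\tau'$ to $\tau$ has norm $\lesssim g\,a(\tau)/a(\tau')$ up to the beginning of $\cT_*$. The integral of $\omega$ over this range is $2Mg^{-5}$, so there we have $\|\varphi\|\lesssim g^{-4}a$. In particular $[\varphi]\lesssim\delta$ at $\sigma=0$. On $\cT_*$ we have $[F]\lesssim a$, and Lemma \ref{le:propagator} c) gives $[\varphi]\lesssim a$. Since $I\varphi=\cG\varphi+z\ov\varphi$, this proves the required bounds for all $z$-derivatives.

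The bounds for the $\tau$-derivatives of $\varphi$ follow by induction from (\ref{eq:mode}), because the coefficients belong to $S(K)$ and $\omega\leq K$. For $I\varphi$ on $\cT_*$ we use the last two lines of (\ref{eq:three}) in the same way.
\end{proof}

We can now construct the amplified wave.

\begin{lemma}\label{le:wave}
There are a solution $\phi^{\rm lin}=\operatorname{Re}(e^{is}\varphi)$ to $\cL\phi^{\rm lin}=0$ with $\phi^{\rm lin}\in S(a)$, $I\phi^{\rm lin}\in S(\gamma a)$ and a function $\Psi(z)$ with
\begin{align*}
|\partial_z^d\Psi|\lesssim N^d,\qquad|\Psi|\leq1\ \mbox{ on }[0,1],\qquad|\Psi|\geq\tfrac18\ \mbox{ on }Z_M,
\end{align*}
such that on $\cT_*$
\begin{align}\label{eq:final}
\varphi=\delta e^{-\sigma}e^{-i\Phi_M}H\Psi+O(g^{-1}a),\qquad\cG\varphi=-ig^{-4}\delta e^{-\sigma}\Psi+O(g^{-5}a).
\end{align}
\end{lemma}

\begin{proof}
With the functions $u_j$ from Lemma \ref{le:shifts} we set
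\begin{align*}
\Psi=\frac{\cG u_{M-1}}{\|u_{M-1}\|_{L^1}},\qquad c=\frac{\delta}{\|u_{M-1}\|_{L^1}}\Big(\frac e{ig}\Big)^M,\qquad\varphi(0)=cu_0.
\end{align*}
That lemma gives $\|u_{M-1}\|_{L^1}^{-1}\lesssim1$, and hence $|c|\lesssim\delta g^{-M}$ and the stated properties of $\Psi$. By Lemma \ref{le:propagator} a) and b) we have $\varphi=O(a)$ up to the end of $\cT_M'$.

Let $\varphi_0=\varphi(0)$ and let $\varphi_j$ be the value of $\varphi$ at the end of $\cT_j'$. For $1\leq j<M$ the same lemma shows
\begin{align*}
\varphi_j=\frac{ig}e(e^{-i\Phi_j}-1)H\cG\varphi_{j-1}+\frac ie\,gH\cG\varphi_{j-1}+O(|c|g^{j-1}).
\end{align*}
After an application of $\cG$, the second term can be absorbed into the error by (\ref{eq:cancel}). The definition of $u_j$ then gives, by induction,
\begin{align*}
\cG\varphi_j=c\Big(\frac{ig}e\Big)^j\big(\cG u_j+O(g^{-1})\big)\qquad(0\leq j<M).
\end{align*}
Using Lemma \ref{le:propagator} a) once more, we find for the value $\varphi_-$ at the end of $\cT_M$
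\begin{align}\label{eq:minus}
\varphi_-=\delta\big(H\Psi+O(g^{-1})\big),\quad\cG\varphi_-=-\frac{i\delta}g\big(\Psi+O(g^{-1})\big),\quad|\ov{\varphi_-}|\lesssim\frac\delta g.
\end{align}
Up to this point all norms are taken with $N_\tau=N$.

The last pulse yields $\varphi_M=e^{-i\Phi_M}\varphi_-+O(\delta g/K)$. By (\ref{eq:bessel}) we can write $e^{-i\beta\cos\xi}=g^{-3}+Y'(\xi)$ with a smooth periodic function $Y$ and $Y(0)=0$. Now
\begin{align*}
I\big(Y'(Kz)\varphi_-\big)=K^{-1}Y(Kz)\varphi_--K^{-1}I\big(Y(Kz)\partial_z\varphi_-\big)=O(\delta N/K),
\end{align*}
and therefore $I\varphi_M=g^{-3}I\varphi_-+O(g^{-19}\delta)$. Together with (\ref{eq:minus}) this proves (\ref{eq:final}) at $\sigma=0$, as well as $[\varphi_M]\lesssim\delta$.

By Lemma \ref{le:propagator} c) we have $[\varphi]\lesssim\delta e^{-3\sigma/4}$ on $\cT_*$. The first two lines of (\ref{eq:three}) then give
\begin{align*}
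\varphi=e^{-\sigma}\varphi_M+O(g^{-3}a),\qquad\cG\varphi=e^{-\sigma}\cG\varphi_M+O(g^{-9}a),
\end{align*}
so (\ref{eq:final}) holds on all of $\cT_*$. The $\tau$-derivatives are estimated as in Lemma \ref{le:duhamel}.
\end{proof}

\section{Half horizontal viscosity}

In this section we prove Theorem \ref{th:blowup}. We first correct the linear wave by finitely many iterations. The loss of derivatives in this process does no harm, because the classes $S(\alpha)$ control all derivatives and the remaining error becomes part of the force. We then identify the shear flow that the wave leaves behind, and finally we join infinitely many of these transitions.

\subsection*{Correction of the wave}

Let $\cX$ be the class of real triples $X=(\phi,\vartheta,\rho)$ as in Section 2 with
\begin{align*}
\phi\in S(a),\qquad I\phi\in S(\gamma a),\qquad\vartheta\in S(\hat a),\qquad\rho\in S(a/K).
\end{align*}
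In view of (\ref{eq:errors}) we define $\Gamma X=(\phi^\sharp,\vartheta^\sharp,\rho^\sharp)$ by
\begin{gather*}
\cL\phi^\sharp=-\cR_1(X),\quad\phi^\sharp(0)=\phi^{\rm lin}(0),\\
\vartheta^\sharp=-\int_0^\tau\cR_2(X)\dd\tau',\qquad\rho^\sharp=D^{-1}\partial_s^{-2}\cR_3(X).
\end{gather*}
This map preserves the symmetry in $z$ and the conditions on the mean values.

\begin{lemma}\label{le:contraction}
Let $j\geq0$ and $X,X'\in\cX$ with $X-X'\in g^{-j}\cX$. Then the differences $d_i=g^j(\cR_i(X)-\cR_i(X'))$ satisfy
\begin{align}\label{eq:differences}
d_1\in S(g^{-1}\omega a),\quad Id_1\in S(g^{-9}a),\quad d_2\in S(N_\tau\gamma a^2),\quad d_3\in S(K^2a),
\end{align}
and $\Gamma X-\Gamma X'\in g^{-j-1}\cX$.
\end{lemma}

\begin{proof}
Each $\cR_i$ is a sum of linear and bilinear terms in $X$. We verify (\ref{eq:differences}) for $\cR_i(X)$ itself by estimating these terms factor by factor. The same estimates apply to the differences, where one factor in each term gains $g^{-j}$. From (\ref{eq:ansatz}) we read off
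\begin{gather*}
q-R\in S(g^{-9}),\qquad q,r\in S(K),\qquad q_s,r_s\in S(a),\\
W\in S(\gamma a),\qquad\vartheta+\phi\in S(\hat a).
\end{gather*}
This gives the bounds for $\cR_2$ and $\cR_3$ at once. In $\cR_1$ the terms $(q-R)\phi_s$, $gH\cG\rho_s$ and $\kappa\,\ov{qq_s}$ belong to $S(g^{-9}a)$, and $g^{-9}\leq g^{-1}\omega$. The remaining term $W(\vartheta+\phi)_z$ belongs to $S(N_\tau\gamma\hat aa)$, and
\begin{align*}
N_\tau\gamma\hat a\leq g^{-16}\ \mbox{ before }\cT_M',\qquad N_\tau\gamma\hat a\leq g^3\ \mbox{ on }\cT_M',\qquad N_\tau\gamma\hat a\leq g^{-1}\ \mbox{ on }\cT_*.
\end{align*}
In each case this is at most $g^{-1}\omega$. For the vertical integral we use $W_z=-q_s$ to obtain
\begin{align*}
I\big(W(\vartheta+\phi)_z\big)=W(\vartheta+\phi)+I\big(q_s(\vartheta+\phi)\big)\in S(\delta a).
\end{align*}
This proves (\ref{eq:differences}).

The assertion on the first component of $\Gamma X-\Gamma X'$ now follows from Lemma \ref{le:duhamel}, applied to $gd_1$. For the second component we note that
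\begin{align*}
\int_0^\tau N_{\tau'}\gamma a^2\dd\tau'\lesssim\hat a(\tau)\,\big(N\delta+\delta+Kg^{-4}\delta\big)\lesssim g^{-1}\hat a(\tau),
\end{align*}
while the $\tau$-derivatives are covered by $N_\tau\gamma a^2\leq g^{-1}K\hat a$. For the third component we use $D\geq gK^3$.
\end{proof}

We set $X^0=0$ and $X^{j+1}=\Gamma X^j$. Since $\cR_i(0)=0$, we have $X^1=(\phi^{\rm lin},0,0)$, which belongs to $\cX$ by Lemma \ref{le:wave}. By induction,
\begin{align}\label{eq:iterates}
X^j\in\cX,\qquad X^{j+1}-X^j\in g^{-j}\cX\qquad(0\leq j\leq M).
\end{align}
From now on $X=(\phi,\vartheta,\rho)$ denotes $X^{M+1}\in\cX$. For this triple the expressions in (\ref{eq:errors}) are
\begin{align*}
E_1=\sum_{i=1}^2\big(\cR_i(X^{M+1})-\cR_i(X^M)\big),\qquad\Pi E_2=\cR_3(X^{M+1})-\cR_3(X^M).
\end{align*}
Thus (\ref{eq:differences}) and (\ref{eq:iterates}) give
\begin{align}\label{eq:residual}
E_1,\ \Pi_sE_2\in S(K^2g^{-M}),\qquad\langle E_2\rangle=R_\tau+\partial_z\langle Wr\rangle\in S(K^2).
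\end{align}

\subsection*{The new shear flow}

Let $\vartheta_+(z)$ be the part of the cosine series of $\vartheta(\cdot,\tau_*)$ with frequencies at most $g^{220}$, and put $U_+=U+k\vartheta_+$. The coefficient of $\vartheta(\cdot,\tau_*)$ at the frequency $\xi$ is $\lesssim(K/\xi)^j$ for every $j$, and $g^{220}\geq gK/2$. Choosing $j$ large in terms of $d$ and $M$, we get
\begin{align}\label{eq:truncation}
\|\vartheta(\cdot,\tau_*)-\vartheta_+\|_{C^d}\lesssim g^{-M}\qquad\mbox{for every }d.
\end{align}

\begin{lemma}\label{le:profile}
For large $g$ the profile $U_+$ is $g^{11/10}$-admissible.
\end{lemma}

\begin{proof}
The condition on the frequencies holds by construction. For the other two conditions we compute
\begin{align*}
\partial_z\vartheta(\cdot,\tau_*)=-\int_0^{\tau_*}\partial_z^2\langle W\phi\rangle\dd\tau,
\end{align*}
where the flux $\langle W\phi\rangle\in S(\gamma a^2)$ is evaluated at $X^M$. The time before $\cT_*$ contributes $\lesssim(N^2+K)\delta^2$. By (\ref{eq:iterates}) we may replace $X^M$ by $X^1$ on $\cT_*$, with an error in $S(g^{-5}a^2)$. For $X^1$ the flux equals $\frac12\operatorname{Re}(-i\varphi^*\cG\varphi)$. So (\ref{eq:final}) yields
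\begin{align*}
\langle W\phi\rangle=-\tfrac12g^{-4}\delta^2e^{-2\sigma}H|\Psi|^2\cos\Phi_M+O(g^{-5}a^2)\qquad\mbox{on }\cT_*.
\end{align*}
A derivative that falls on $H|\Psi|^2$ costs only $N\leq g^{-19}K$. With
\begin{align*}
Q(\xi)=\frac{\mathrm d^2}{\mathrm d\xi^2}\cos(\beta\cos\xi)
\end{align*}
and $K\delta=g^3/3$ we obtain, using also (\ref{eq:truncation}) and $|U'|\leq g^{10}$,
\begin{align}\label{eq:newprofile}
U_+'=\frac{kg^2}{36}\Big(H|\Psi|^2Q(Kz)+e(z)\Big),\qquad|e|\lesssim g^{-1}.
\end{align}
Since $|Q|\leq\beta+\beta^2\leq12$ and $k\leq2g^9$, it follows that $|U_+'|\leq g^{11}$ for large $g$.

For the lower bound let $c_1>0$ be the minimum of $\langle Q^2\rangle$ over $\beta\in[2,3]$. The function $Q^2-\langle Q^2\rangle$ has a bounded primitive, so an integration by parts shows that replacing $Q(Kz)^2$ by $\langle Q^2\rangle$ in $\int_{1/4}^{3/4}H^2|\Psi|^4Q(Kz)^2\dd z$ causes an error $\lesssim N/K$. By Lemmas \ref{le:shifts} and \ref{le:wave},
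\begin{align*}
\int_{1/4}^{3/4}H^2|\Psi|^4\dd z\geq8^{-4}\int_{Z_M}H^2\dd z\geq2^{-15}(\log g)^{-B}.
\end{align*}
For large $g$, (\ref{eq:newprofile}) therefore implies
\begin{align*}
\int_{1/4}^{3/4}|U_+'|^2\dd z\geq c_0\frac{g^{22}}{(\log g)^B},\qquad c_0=2^{-16}\,36^{-2}c_1.
\end{align*}
The constant $c_0$ is absolute, and in particular independent of $B$. We fix $B\geq1$ with $(10/11)^B\leq c_0$. Then the right-hand side is at least $g^{22}(\log g^{11/10})^{-B}$, as required.
\end{proof}

We summarize the transition from $U$ to $U_+$ in the original variables.

\begin{proposition}\label{pr:step}
For every $m\in\N$ there is a number $g(m)$ with the following property. Let $g\geq g(m)$ and let $U$ be $g$-admissible with $|U|\leq1$. Then there are a $g^{11/10}$-admissible profile $U_+$ and a smooth solution to (\ref{eq:pe}) on $[0,1/g]$ with a force $f$ such that
\begin{itemize}
\item[(i)] $v=(U,0)$ near $t=0$ and $v=(U_+,0)$ near $t=1/g$, and $w$, $p$, $f$ vanish near these times,
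\item[(ii)] $\|f\|_{C^m([0,1/g]\times\ov\Omega)}\leq1/g$,
\item[(iii)] $|v-(U,0)|\leq g^{-206}$ and $|\partial_xv_1|+|\nabla v_2|\leq1/g$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\eta(\tau)$ be a cut-off function which vanishes near $0$ and near $\tau_*$, equals one on $[\frac12,\tau_*-1]$ and has derivatives bounded independently of $g$. We replace $X$ by
\begin{align*}
X^c=\eta X\quad\mbox{for }\tau\leq1,\qquad X^c=\eta X+(1-\eta)(0,\vartheta_+,0)\quad\mbox{for }\tau\geq1,
\end{align*}
and define the solution and the force by Lemma \ref{le:plane}. As $\tau_*/k^2\leq1/g$ for large $g$, we can continue the solution up to $t=1/g$ by the steady flow $(U_+,0)$. This gives (i), and $U_+$ is admissible by Lemma \ref{le:profile}.

On $[\frac12,\tau_*-1]$ the errors satisfy (\ref{eq:residual}). On $[0,\frac12]$ we have $a=\hat a\leq g^{-M}$, so all components of $X^c$ belong to $S(g^{-M})$. On $[\tau_*-1,\tau_*]$ we have $a\leq g^{-M}$ as well, and $\vartheta_\tau=-\cR_2(X^M)\in S(Ka^2)\subset S(g^{-M})$. With (\ref{eq:truncation}) we see that there all components of $X^c-(0,\vartheta_+,0)$ belong to $S(g^{-M})$. On these two intervals $R=0$, and for $R=0$ the triples $0$ and $(0,\vartheta_+,0)$ have $E_1=E_2=0$. Since $K$ and $D$ are at most $n^2$, (\ref{eq:errors}) gives $E_1,E_2\in S(n^2g^{-M})$ on both intervals. Altogether,
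\begin{align*}
E_1,\ \Pi_sE_2\in S(n^2g^{-M}),\qquad\langle E_2\rangle\in S(K^2)\qquad\mbox{on }[0,\tau_*].
\end{align*}
For a function in one of these classes, each derivative with respect to $t,x,y$ or $z$ costs at most a factor $n$. For $\langle E_2\rangle$, which does not depend on $x$ and $y$, it costs at most $k^2K\leq K^2$. By (\ref{eq:parameters}) and the choice of $n$,
\begin{align*}
\|f\|_{C^m}\lesssim k^4n^{m+2}g^{-M}+\frac{k^4K^{2m+2}}n\lesssim\frac1K,
\end{align*}
and (ii) follows for large $g$.

Finally, $v_1-U=k(\vartheta+\phi)$ and $v_2=k^2r/n$, evaluated at $X^c$, with $\vartheta,\phi,r_s\in S(\delta)$ and $r\in S(K)$. Hence
\begin{align*}
|v_1-U|\lesssim k\delta\lesssim g^{-207},\quad|\partial_xv_1|+|\nablah v_2|\lesssim k^2\delta,\quad|v_2|+|\partial_zv_2|\lesssim\frac{k^2K^2}n\leq\frac1K,
\end{align*}
which proves (iii).
\end{proof}

\subsection*{Proof of Theorem \ref{th:blowup}}

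Let $m$ and $\varepsilon\leq1$ be given. We choose $g_1\geq g(m)$ large and put $g_{j+1}=g_j^{11/10}$. For large $g_1$ we have $g_{j+1}\geq2g_j$ and $\sum_j1/g_j\leq\varepsilon/4$. Let $m_j$ be the largest integer $m'\leq m+j$ with $g(m')\leq g_j$. Then $m_j\geq m$ and $m_j\to\infty$.

For $N_1\in\pi\N$ with $\frac12g_1^{200}\leq N_1\leq g_1^{200}$ the profile
\begin{align*}
U_1=g_1^{10}N_1^{-1}\cos(N_1z)
\end{align*}
is $g_1$-admissible if $g_1$ is large, and $|U_1|\leq1/g_1$. Let $\zeta$ be a smooth function with values in $[0,1]$ which is zero near $0$ and one near $1$. On $[0,t_1]$ we take
\begin{align*}
v=(\zeta(t/t_1)U_1,0),\qquad w=p=0,\qquad f=(t_1^{-1}\zeta'(t/t_1)U_1,0).
\end{align*}
This is a solution to (\ref{eq:pe}) with $v(0)=0$, and $\|f\|_{C^m}\leq\varepsilon$ if $t_1$ is large enough.

We set $t_{j+1}=t_j+1/g_j$ and $T=\lim t_j<\infty$. On $[t_j,t_{j+1}]$ we apply Proposition \ref{pr:step} with $m_j$, $g_j$ and $U_j$, and we call the resulting profile $U_{j+1}$. By (iii) we have $|U_{j+1}-U_j|\leq g_j^{-206}$, so the hypothesis $|U_j|\leq1$ is preserved. By (i) the pieces form a smooth solution on $[0,T)$. By (ii) we have $\|f\|_{C^m}\leq\varepsilon$, and every derivative of $f$ tends to zero uniformly as $t\to T$. Thus the extension of $f$ by zero is smooth. The smallness of $v$, $\partial_xv_1$ and $\nabla v_2$ follows from (iii), and so does the uniform convergence of $v(t)$ to $(U_\infty,0)$, where $U_\infty=\lim U_j$.

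It remains to bound the vertical variation from below. Let $u$ be a continuous function of $z$ with $|u-U_j|\leq2g_j^{-206}$. We have $U_j'=0$ at $z=0,1$, and $|U_j''|\leq g_j^{210}$ by Bernstein's inequality. Therefore the total variation of $u$ satisfies
\begin{align*}
g_j^{10}\operatorname{Var}(u)\geq-\int_0^1u\,U_j''\dd z\geq\int_0^1|U_j'|^2\dd z-2g_j^4\geq g_j^{19}.
\end{align*}
This applies to $u=v_1(t,x,y,\cdot)$ for all $t\in[t_j,t_{j+1}]$ and all $(x,y)$, and it applies to $u=U_\infty$ for every $j$. The proof is complete.\qed

\begin{remark}\label{rem:final}
a) Let $v'$ be another strong solution with the same initial value and force, for instance in the class of \cite{Saal}. For $u=v'-v$ we have
\begin{multline*}
\frac12\ddt\|u\|_{L^2}^2+\nu_{11}\|\partial_xu_1\|_{L^2}^2+\nu_{22}\|\partial_yu_2\|_{L^2}^2\\
\leq\|\nablah v\|_{L^\infty}\|u\|_{L^2}^2+\|\partial_zv\|_{L^\infty}\|\divh u\|_{L^2}\|u\|_{L^2}.
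\end{multline*}
The term with $\divh u$ can be absorbed, so $v'=v$ on $[0,T)$ by Gronwall's inequality.

b) The waiting time $t_1$ only serves to make the force small. If smallness of $f$ is not required, then $T>0$ can be prescribed. If one starts from the steady flow $(U_1,0)$ instead of the state of rest, then $T$, $\|f\|_{C^m}$ and $\|v\|_{L^\infty}$ can all be made arbitrarily small.

c) The solution also exists, with a different force of the same kind, if $v_2$ has a vertical viscosity $\nu\partial_{zz}v_2$ in addition. One adds $-\nu k^{-2}\rho_{zz}\in S(Ka)$ to $\cR_3$, which does not affect (\ref{eq:differences}). The term $-\nu k^{-2}R_{zz}$ in $\langle E_2\rangle$ contributes $\lesssim k^2K^{2m+3}/n\leq1/K$ to $\|f\|_{C^m}$. So even the full Laplacian in the second equation does not prevent the blow-up.
\end{remark}

\section{Full horizontal viscosity}

Here we prove Theorem \ref{th:bound}, following the scheme of Cao, Li and Titi \cite{CLT1,CLT2}. The only new point is that the two components diffuse at different rates, so $|u|^4$ has to be replaced by
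\begin{align*}
F(u)=u_1^4+u_2^4+\eta u_1^2u_2^2.
\end{align*}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $(\partial_1,\partial_2)=\nablah$. Constants may depend on $T$, $f$, $v(0)$ and the viscosities. An integration by parts gives
\begin{align*}
-\int_\Omega Au\cdot F'(u)=\sum_{j=1}^2\int_\Omega&\nu_{1j}(12u_1^2+2\eta u_2^2)(\partial_ju_1)^2+\nu_{2j}(12u_2^2+2\eta u_1^2)(\partial_ju_2)^2\\
&+4\eta(\nu_{1j}+\nu_{2j})(u_1\partial_ju_1)(u_2\partial_ju_2).
\end{align*}
If $\eta>0$ is fixed small enough, the last term can be absorbed, and
\begin{align}\label{eq:coercive}
-\int_\Omega Au\cdot F'(u)\geq c\,\big\||u|\nablah u\big\|_2^2.
\end{align}

\subsection*{Estimates for the pressure}

The energy inequality bounds $\sup_t\|v\|_2$ and $\int_0^T\|\nablah v\|_2^2\dd t$. Let $\Lambda=1+\|\nablah p\|_2$. Since $p$ does not depend on $z$ and $W^{1,1}(G)\subset L^2(G)$, we have for any function $\varphi$
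\begin{align}\label{eq:pressure}
\int_\Omega(|\nablah p|+|f|)|\varphi|\leq C\Lambda\,\big\|\ov{|\varphi|}\big\|_{L^2(G)}\leq C\Lambda\big(\|\varphi\|_1+\|\nablah\varphi\|_1\big).
\end{align}
Testing (\ref{eq:pe}) with $F'(v)$ and using (\ref{eq:coercive}) and (\ref{eq:pressure}) we obtain
\begin{align}\label{eq:L4}
\ddt\int_\Omega F(v)+c\,\big\||v|\nablah v\big\|_2^2\leq C\Lambda\|v\|_4^2\big(1+\|\nablah v\|_2\big).
\end{align}
The barotropic mode $\ov v$ is divergence free and solves
\begin{align*}
\partial_t\ov v-A\ov v+\nablah p=\ov f-\divh\ov{v\otimes v}.
\end{align*}
We test this equation with $-\Deltah\ov v$, and we use that $\nablah p$ is the gradient part of the sum of $A\ov v$ and the right-hand side. This gives
\begin{align*}
\int_0^t\Lambda^2\dd t'\leq C+C\int_0^t\big\||v|\nablah v\big\|_2^2\dd t'.
\end{align*}
Combining this with (\ref{eq:L4}), Young's and Gronwall's inequalities yield $\int_0^T\Lambda^2\dd t\leq C$.

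\subsection*{Estimates in $L^q$}

For $q\geq4$ we test the equation for $v_i$ with $|v_i|^{q-2}v_i$. By (\ref{eq:pressure}), with constants independent of $q$,
\begin{align*}
\frac1q\ddt\|v_i\|_q^q+cq\int_\Omega|v_i|^{q-2}|\nablah v_i|^2\leq C\Lambda\Big(\|v_i\|_q^{q-1}+q\int_\Omega|v_i|^{q-2}|\nablah v_i|\Big).
\end{align*}
Young's inequality gives $\ddt\|v_i\|_q^2\leq\|v_i\|_q^2+Cq\Lambda^2$, and hence
\begin{align}\label{eq:Lq}
\sup_{t<T}\|v\|_q\leq C\sqrt q.
\end{align}

\subsection*{Estimates in $H^1$}

The function $u=\partial_zv$ satisfies
\begin{align*}
\partial_tu+v\cdot\nablah u+w\partial_zu-Au=u\,\divh v-u\cdot\nablah v+\partial_zf.
\end{align*}
We test with $u+F'(u)$ and integrate by parts on the right-hand side to remove the derivative from $v$. With (\ref{eq:coercive}) this leads to
\begin{align*}
\ddt\int_\Omega\Big(\frac12|u|^2+F(u)\Big)+c\|\nablah u\|_2^2\leq C\big(1+\|v\|_\infty^2\big)\big(1+\|u\|_2^2+\|u\|_4^4\big).
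\end{align*}
Next we test (\ref{eq:pe}) with $-\Deltah v$. The pressure drops out, and Ladyzhenskaya's inequality on $G$ gives $\|w\|_4^2\leq C\|\nablah v\|_2\|\Deltah v\|_2$. Therefore
\begin{align*}
\ddt\|\nablah v\|_2^2+c\|\Deltah v\|_2^2\leq C+C\big(\|v\|_\infty^2+\|u\|_4^4\big)\|\nablah v\|_2^2.
\end{align*}
For
\begin{align*}
\mathcal E=e+\|\nablah v\|_2^2+\int_\Omega\Big(\frac12|u|^2+F(u)\Big),\qquad\mathcal D=\|\Deltah v\|_2^2+\|\nablah u\|_2^2
\end{align*}
we have thus shown
\begin{align}\label{eq:H1}
\ddt\mathcal E+c\mathcal D\leq C\big(1+\|v\|_\infty^2+\|\nablah v\|_2^2\big)\mathcal E.
\end{align}

To estimate $\|v\|_\infty$ we expand $v$ in a Fourier series in $(x,y)$ and a cosine series in $z$, with frequencies $\xi$ and $\xi_3$. The sum of $(1+|\xi|^2)^{-1}(1+|\xi|^2+\xi_3^2)^{-3/4}$ over all frequencies converges, so the Cauchy-Schwarz inequality gives $\|v\|_{C^{1/4}}^2\leq C(\mathcal E+\mathcal D)$. Averaging over the intersection of $\Omega$ with balls of radius $\varrho\leq1$ we find
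\begin{align*}
\|v\|_\infty\leq C\varrho^{-3/q}\|v\|_q+\varrho^{1/4}\|v\|_{C^{1/4}}.
\end{align*}
We take $\varrho=(\mathcal E+\mathcal D)^{-2}$ and $q=4\log(\mathcal E+\mathcal D)$. Then (\ref{eq:Lq}) shows that $\|v\|_\infty^2\leq C\log(\mathcal E+\mathcal D)$. Since $C\mathcal E\log(1+\mathcal D/\mathcal E)\leq c\mathcal D+C'\mathcal E$, inequality (\ref{eq:H1}) becomes
\begin{align*}
\ddt\log\mathcal E\leq C\log\mathcal E+C\|\nablah v\|_2^2.
\end{align*}
By Gronwall's inequality $\mathcal E$ is bounded on $[0,T)$, which proves Theorem \ref{th:bound}.\qed

\end{document}
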